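\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem{axprime}{Axiom}
\renewcommand{\theaxprime}{\arabic{axprime}$'$}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\red}{\sqsubseteq}

\begin{document}

\begin{center}
\textbf{Social choice with rights and transfers}

\vspace{\baselineskip}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
We study social choice with transfers when each alternative leaves the agents with decisions of their own, so that an alternative is a game in strategic form. Four requirements single out the \emph{Shapley value of von Neumann and Morgenstern's maxmin game}: efficiency, anonymity, independence of issues in which one plays no part, and that nobody gain by giving away money or rights. We assume neither additivity nor continuity, and no axiom mentions coalitions. When there is no collective decision, Shapley's axioms and a stronger form of the last requirement single out \emph{Harsanyi's value} instead. In both cases the characteristic function is derived from the axioms.
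\end{quote}

\section{Introduction}

Two towns lie on a river, and the regional authority has money for one of two projects. A pipeline would be worth 3 to the upstream town, town 1, and 5 to the downstream town, town 2. The worth of a reservoir depends on what town 1 does once it is built: the benefits are $(4,10)$ if it draws water sparingly and $(7,2)$ if it draws freely. Which project to build is a collective decision, but how much water to draw is for town 1 to decide. Efficiency calls for the reservoir and for restraint. Town 1 will ask to be paid for its restraint, and town 2 will answer that it could have pressed for the pipeline. What payment is fair?

The question arises whenever a project, a regulation, or an assignment of property leaves people with private decisions that affect one another. We model an alternative as a finite game, and a problem as a finite set of alternatives. Preferences are known and quasi-linear, and agreements are binding. If no alternative leaves anything to decide, this is Green's (1983) problem of social choice with transfers. If there is only one alternative, it is the problem with which cooperative game theory began, that of dividing the gains from cooperation in a strategic game.

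The traditional answer has two steps. First, give each coalition a \emph{claim}: the largest total it can guarantee when it picks the alternative and its members' actions, and the other players act against it. This is the construction of von Neumann and Morgenstern (1944), with the collective decision added. Second, take the Shapley value. In the example the claims are 7 for town 1, 5 for town 2, and 14 for the two together, so the outcome is $(8,6)$ and town 2 pays 4.

The second step has many foundations. The first is usually assumed. That the value should depend only on the characteristic function was Axiom I of Shapley (1951), as Dubey (2024) recalls. The assumption is also contested: Nash (1953) and Harsanyi (1963) weigh the harm done by a threat against its cost, and so arrive at different claims. Curello and Jindani (2025) showed that the first step can be derived in Green's model, where the players take no actions, from axioms that include additivity and Lipschitz continuity. We derive it when the players do act, which is the case for which the characteristic function was invented.

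Theorem \ref{thm:main} states that the traditional answer is the only one that is efficient, anonymous, separable, and monotonic. Separability says that an independent issue in which a player has neither stake nor say does not affect her. Monotonicity says that she cannot gain by giving away money, by tying her hands, or by handing a decision to someone else. Theorem \ref{thm:reduction} shows that Axiom I follows even without anonymity, and describes all the solutions that then remain. In particular, the threat-based value of Nash and Harsanyi has no efficient, separable, and monotonic extension to problems with a collective decision.

Theorem \ref{thm:threats} concerns strategic games alone. It characterises Harsanyi's value, for any number of players, by Shapley's four axioms and monotonicity. Monotonicity now also says that a player cannot gain when she and another player lose equal sums. Finally, Theorem \ref{thm:green} in the appendix shows that the theorem of Curello and Jindani remains true in their own model when additivity and the dummy property are weakened to separability, and Lipschitz continuity to continuity.

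The proofs do not rely on a formula for the solution. For Theorems \ref{thm:main} and \ref{thm:reduction} we attach penalties to an alternative so that it matters to a single coalition, and then run two inductions, one upwards from the single players and one downwards from the grand coalition. For Theorem \ref{thm:threats} we let the players announce who is on whose side, and use the announcements to split an arbitrary solution into one term for each coalition. One step there uses an integral representation in the manner of Chambers and Green (2005) and Curello and Jindani (2025).

Several earlier characterisations are close to ours. Kalai and Kalai (2013) characterise the two-player case of Harsanyi's value by axioms on individuals, including monotonicity in actions. Their axioms are inconsistent with a dummy axiom when there are more than two players (Rachmilevitch 2019). Kohlberg and Neyman (2021) treat $n$ players, but assume \emph{balanced threats}: everyone gets zero if the zero-sum game between each coalition and its complement has value zero. In Theorem \ref{thm:threats} these zero-sum games are part of the conclusion. Selten (1964) characterised Harsanyi's value for games in extensive form by a longer list of postulates, and monotonicity with respect to payoffs and the control of moves goes back to him.\footnote{We have not been able to consult the original of Selten's paper, and claim no formal comparison with his postulates.} Curello and Jindani (2026) dispense with Axiom I in a model of coalitional bargaining, using Shapley's axioms, uniform continuity, and individual rationality. The idea of replacing additivity by a condition like separability is due to Young (1985) and Chun (1989), who take the characteristic function as given.

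\section{Model, solution, and applications}

Let $N=\{1,\dots,n\}$, with $n\ge2$. Write $e_i$ for the $i$th unit vector, $\one$ for the vector of ones, and $x_S=\sum_{i\in S}x_i$ for $x\in\R^n$ and $S\subseteq N$. We drop the braces around singletons.

A \emph{game} $g$ consists of nonempty finite action sets $A_1,\dots,A_n$ and a payoff function $u:\prod_iA_i\to\R^n$. We identify games that differ only by relabelling or duplicating actions. A vector $x\in\R^n$ is regarded as a game in which everyone has a single action. In the \emph{sum} $g+h$, the games $g$ and $h$ are played side by side: action sets are multiplied and payoffs are added. Player $i$ is a \emph{dummy} in $g$ if she has a single action and her payoff is always zero.

A \emph{problem} is a nonempty finite set $P$ of games, its \emph{alternatives}. One alternative is publicly selected and then played. Let $P+Q=\{g+h:g\in P,\ h\in Q\}$. A player is a dummy in $P$ if she is a dummy in each of its alternatives. A \emph{solution} is a map $\psi$ from problems to $\R^n$, giving each player's utility after transfers.

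The \emph{claim} of a coalition $S$ is
\[
v_S(P)=\max_{g\in P}v_S(g),\qquad\text{where}\qquad
v_S(g)=\max_{p\in\Delta(A_S)}\ \min_{a\in A_{N\setminus S}}u_S(p,a)
\]
and $A_S=\prod_{i\in S}A_i$. Thus $v_\emptyset(P)=0$, and $v_N(P)$ is the largest attainable total. We call the coalitional game $v(P)=(v_S(P))_{S\subseteq N}$ the \emph{maxmin game}. The \emph{Shapley value of the maxmin game} is the solution
\[
\psi_i(P)=\frac1n\sum_{S\subseteq N\setminus i}\binom{n-1}{|S|}^{-1}\bigl(v_{S\cup i}(P)-v_S(P)\bigr).
\]
When all alternatives are vectors, the maxmin game is the stand-alone game of Moulin (1992) and Curello and Jindani (2025).

\begin{example}[Sharing a river]
In the problem of the introduction, one alternative is the vector $(3,5)$ and the other is the game in which town 1 chooses between $(4,10)$ and $(7,2)$. Town 2 can guarantee only 2 under the reservoir, so its claim comes from the pipeline, and the solution is $(8,6)$. If the drawing of water were also decided collectively, town 2's claim would rise to 10 and the solution would be $(5.5,8.5)$. The right is therefore worth $2.5$ to town 1.
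\end{example}

\begin{example}[Assigning a good]
A good is worth 12, 6, and 0 to players 1, 2, and 3. If it is held in common, the problem is $\{(12,0,0),(0,6,0),(0,0,0)\}$ and the solution is $(9,3,0)$. If player 3 owns it, the problem consists of the single game in which she chooses among these three vectors, and the solution is $(4,1,7)$.
\end{example}

\section{Axioms and results}

Given a permutation $\rho$ of $N$, let $\rho(x)=(x_{\rho(i)})_{i\in N}$, and let $\rho(P)$ be the problem in which each $i$ has the actions and payoffs that $\rho(i)$ has in $P$.

\begin{axiom}[Efficiency]
$\psi_N(P)=v_N(P)$ for every problem $P$.
\end{axiom}

\begin{axiom}[Anonymity]
$\psi(\rho(P))=\rho(\psi(P))$ for every problem $P$ and permutation $\rho$.
\end{axiom}

\begin{axiom}[Separability]
$\psi_i(P+Q)=\psi_i(P)$ whenever $i$ is a dummy in $Q$.
\end{axiom}

Separability follows from additivity and the dummy property. It says nothing about a player who is involved in both issues.

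A \emph{concession} by player $i$ is a change to a game of one of the following kinds.
\begin{itemize}
\item A \emph{gift}: $u$ is replaced by $u'$ such that, at every profile, $u'_j\ge u_j$ for each $j\neq i$ and $u'_N\le u_N$. That is, $i$ gives money to others or burns it.
\item A \emph{commitment}: $A_i$ is replaced by a nonempty finite subset of $\Delta(A_i)$, with payoffs given by expectation.
\item A \emph{delegation}: $A_i=B\times C$, and the choice in $C$ passes to some $j\ne i$. The action sets of $i$ and $j$ become $B$ and $A_j\times C$.
\end{itemize}

\begin{axiom}[Monotonicity]
If a concession by $i$ turns $g$ into $h$, then $\psi_i(W\cup h)\le\psi_i(W\cup g)$ for every finite, possibly empty, set of games $W$.
\end{axiom}

Each concession is something a player could do on her own, and the axiom requires that she have no incentive to do it. The monotonicity axiom of Curello and Jindani (2025) corresponds to the burning of money.

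\begin{theorem}\label{thm:main}
The Shapley value of the maxmin game is the unique solution that satisfies efficiency, anonymity, separability, and monotonicity.
\end{theorem}

A \emph{value} $\Phi$ assigns a vector in $\R^n$ to every coalitional game $w$, that is, to every $w:2^N\to\R$ with $w(\emptyset)=0$. It is \emph{efficient} if $\Phi_N(w)=w(N)$. It is \emph{strongly monotonic} if $\Phi_i(w')\ge\Phi_i(w)$ whenever $w'(S\cup i)-w'(S)\ge w(S\cup i)-w(S)$ for all $S\subseteq N\setminus i$. Young (1985, theorem 2) proved that the Shapley value is the only efficient, anonymous, and strongly monotonic value. We deduce Theorem \ref{thm:main} from his result and the following one.

\begin{theorem}\label{thm:reduction}
A solution $\psi$ satisfies efficiency, separability, and monotonicity if and only if there is an efficient and strongly monotonic value $\Phi$ such that $\psi(P)=\Phi(v(P))$ for every problem $P$.
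\end{theorem}

Each kind of concession has a role. If only pure commitments are covered, one may restrict $p$ to pure profiles in the definition of $v_S(g)$. If delegations are not covered, one may restrict $p$ to product distributions. If the only gifts covered are those that burn money, one may replace $\min_au_S(p,a)$ by $\sum_{i\in S}\min_au_i(p,a)$. For $n\ge3$, each change produces a different solution that satisfies the remaining requirements.

\subsection{Proof that the solution satisfies the axioms}\label{sec:existence}

Let $\Phi$ be efficient and strongly monotonic. Then $\Phi\circ v$ is efficient. In $g+h$, only the two marginals of a coalition's strategy matter, so $v_S(g+h)=v_S(g)+v_S(h)$ and $v(P+Q)=v(P)+v(Q)$. If $i$ is a dummy in $Q$, then $v_{S\cup i}(Q)=v_S(Q)$ for all $S$, which gives separability.

A concession by $i$ weakly lowers $v_S(g)$ if $i\in S$ and weakly raises it if $i\notin S$. For a gift this is because $u_S=u_N-u_{N\setminus S}$. A commitment shrinks the strategy set of $i$'s side. A delegation either leaves the decision on the same side or passes it to the opposing side. So every difference $v_{S\cup i}-v_S$ weakly falls, which gives monotonicity. If $\Phi$ is the Shapley value, then $\Phi\circ v$ is also anonymous.

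\subsection{Proof that no other solution satisfies the axioms}

Fix a solution $\psi$ satisfying efficiency, separability, and monotonicity. Our aim is to show that an alternative that raises no claim can be added to a problem without effect. We need a notion of `without effect' that survives unions and sums.

For problems $X$ and $Y$, write $X\succeq_iY$ if
\[
\psi_i\bigl(W\cup(X+Z)\bigr)\ge\psi_i\bigl(W\cup(Y+Z)\bigr)
\]
for every problem $Z$ and every finite, possibly empty, set of games $W$. This is a preorder, and it is preserved by taking the sum or the union of both sides with the same problem. A concession that turns $g$ into $h$ also turns $g+z$ into $h+z$ for every game $z$. So if the concession is $i$'s, then $g\succeq_ih$.

Say that $i$ \emph{gains} from adding $X$ to $P$ if $P\cup X\succeq_iP$, and \emph{loses} if $P\succeq_iP\cup X$. Write $X\red_iP$ if she both gains and loses, and $X\red P$ if $X\red_iP$ for every $i$. These relations extend set inclusion and are transitive. They can be summed: $X\red P$ and $X'\red P'$ imply $X+X'\red P+P'$. Moreover, $X\red P$ if and only if $g\red P$ for each $g\in X$. Monotonicity and efficiency give two rules.
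\begin{itemize}
\item[(R1)] Suppose $h\red_iP$. If concessions by $i$ turn $g$ into $h$, then $i$ gains from adding $g$ to $P$. If they turn $h$ into $g$, then she loses.
\item[(R2)] If $v_N(g)\le v_N(P)$, and everyone gains or everyone loses from adding $g$ to $P$, then $g\red P$.
\end{itemize}

Call $X$ \emph{neutral} for $i$ if $\psi_i(X+Z)=\psi_i(Z)$ for every $Z$. By separability, this holds if $i$ is a dummy in $X$. The first lemma does the work that additivity would otherwise do.

\begin{lemma}\label{lem:neutral}
If $P$ and $P\cup g$ are neutral for $i$, and $i$ gains or loses from adding $g$ to $P$, then $g\red_iP$.
\end{lemma}

\begin{proof}
Name the two problems $X$ and $Y$ so that $X\succeq_iY$. For nonempty $W$,
\begin{align*}
\psi_i\bigl(W\cup(X+Z)\bigr)&=\psi_i\bigl((Y+W)\cup(X+Y+Z)\bigr)\\
&\le\psi_i\bigl((X+W)\cup(X+Y+Z)\bigr)=\psi_i\bigl(W\cup(Y+Z)\bigr),
\end{align*}
where the equalities use the neutrality of $Y$ and of $X$ respectively. For empty $W$, both ends equal $\psi_i(Z)$. Hence $Y\succeq_iX$.
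\end{proof}

Write $h\le g$ if, after duplicating actions, the two games have the same action sets and every payoff in $h$ is at most the corresponding payoff in $g$. Every game lies between two vectors in this order.

\begin{lemma}\label{lem:disposal}
If $h\le g$, then $h\red g$.
\end{lemma}

\begin{proof}
Fix $i$ and $K\ge0$. The problem $\{0,-Ke_i\}$ is neutral for every $j\ne i$, and hence, by efficiency, for $i$. By (R1), $i$ loses from adding $-Ke_i$ to $0$. So $-Ke_i\red_i0$ by Lemma \ref{lem:neutral}, and therefore $g-Ke_i\red_ig$. For large $K$, a gift by $i$ turns $h$ into $g-Ke_i$. So each $i$ gains from adding $h$ to $g$, and (R2) applies.
\end{proof}

We use Lemma \ref{lem:disposal} freely from now on. The next lemma says that a change that does not affect the players involved does not affect bystanders either.

\begin{lemma}\label{lem:bystander}
Let $T\subseteq N$, and let every player outside $T$ be a dummy in $P\cup g$. If $v_N(g)\le v_N(P)$ and $g\red_iP$ for each $i\in T$, then $g\red P$.
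\end{lemma}

\begin{proof}
Fix $k\notin T$. Let $h=g-Ke_k$ and $h'=h+L\sum_{j\ne k}(e_k-e_j)$. Taking first $L$ and then $K$ large, we have $h'\le g'$ for some $g'\in P$. A gift by $k$ turns $h'$ into $h$, so $k$ loses from adding $h$ to $P$.

For $i\in T$ we have $h\red g\red_iP$, and the players outside $T\cup k$ are dummies in $P\cup h$. So $\psi_i((P\cup h)+Z)=\psi_i(P+Z)$ for all $i\ne k$ and all $Z$. By efficiency the same is true for $k$. Thus $P\cup h$, like $P$, is neutral for $k$, and $h\red_kP$ by Lemma \ref{lem:neutral}. By (R1), $k$ gains from adding $g$ to $P$. Since she is a dummy in $P\cup g$, Lemma \ref{lem:neutral} gives $g\red_kP$.
\end{proof}

For $i\ne j$ and $K\ge0$, the \emph{threat} $\tau_{ij}^K$ is the game in which $i$ chooses between the payoff vectors $0$ and $-Ke_j$.

\begin{lemma}\label{lem:threat}
For all $i\ne j$ and $K,L\ge0$,
\[
\text{\emph{(a)}}\quad 0\red\{\tau_{ij}^K,-Le_i\}\qquad\text{and}\qquad\text{\emph{(b)}}\quad\tau_{ij}^K+K(e_j-e_i)\red0.
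\]
\end{lemma}

\begin{proof}
Write either statement as $g\red P$. We first use (R1) to check that $g\red_iP$ and that $j$ gains from adding $g$ to $P$.

In (a), a gift by $i$ turns $0$ into $-Le_i$, a commitment by $i$ turns $\tau_{ij}^K$ into $0$, and a gift by $j$ turns $0$ into $\tau_{ij}^K$. In (b), $g$ lets $i$ choose between $K(e_j-e_i)$ and $-Ke_i$. A gift by $i$ turns $0$ into $g$. A commitment by $i$, or a gift by $j$, turns $g$ into $-Ke_i\red0$.

In both cases $v_N(g)=v_N(P)=0$ and all other players are dummies. By efficiency, $\psi_j((P\cup g)+Z)=\psi_j(P+Z)$ for all $Z$. In (b), $P=\{0\}$ is neutral for $j$. In (a), $P\cup g$ is neutral for $j$, because $g=0$ and $P\red0$. So in both cases $P$ and $P\cup g$ are both neutral for $j$, and $g\red_jP$ by Lemma \ref{lem:neutral}. Now apply Lemma \ref{lem:bystander} with $T=\{i,j\}$.
\end{proof}

A \emph{penalty} is a finite sum of threats and of vectors $-Ke_j$ with $K\ge0$. Every penalty $d$ satisfies $d\le0$. Note that $v_S(\tau_{ij}^K)$ equals $-K$ if $i\notin S$ and $j\in S$, and equals zero otherwise. For nonempty $S$, write
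\[
g\red^SP\quad\text{if}\quad g+d\red P\text{ for some penalty $d$ with }v_S(d)=0,
\]
and define $g\red_i^SP$ in the same way from $\red_i$. These relations are implied by $\red$, are transitive, and can be summed. One may read $g\red^SP$ as saying that $g$ is redundant as far as $S$ is concerned.

\begin{lemma}\label{lem:local}
\emph{(a)} If $x,y\in\R^n$ and $x_S\le y_S$, then $x\red^Sy$.

\emph{(b)} For all $g$ and $P$ there is a $K$ such that $g+d\red^SP$ for every nonempty $S$ and every penalty $d$ with $v_S(d)\le-K$.

\emph{(c)} If $g\red^SP$ for every nonempty $S$, then $g\red P$.
\end{lemma}

\begin{proof}
(a) The vector $x-y$ is bounded above by a sum of vectors $K(e_j-e_i)$ with $i,j\in S$ and $Ke_j$ with $j\notin S$, where $K\geq 0$. Each of these is $\red^S0$, the former by Lemma \ref{lem:threat}(b) and the latter by definition.

(b) Lemma \ref{lem:threat}(b) gives $\tau_{ij}^K-Ke_i\red-Ke_j$, so $\tau_{ij}^K\red^S-Ke_j$ if $i\notin S$. Considering each summand of $d$, it follows that $d\red^Sx$ for some vector $x$ with $x_S=v_S(d)$. Bound $g$ above and an element of $P$ below by vectors, and apply (a).

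(c) For each nonempty $S$, choose a penalty $d_S$ with $v_S(d_S)=0$ and $g+d_S\red P$. Let $d_\emptyset=-K\one$, with $K$ so large that $g+d_\emptyset\red P$. Let $a_i$ be the sum of all the threats controlled by $i$ that occur in the $d_S$, counted with multiplicity. Summing Lemma \ref{lem:threat}(a) over these threats gives $0\red\{a_i,-Le_i\}$ for every $L\ge0$, because every element of the sum other than $a_i$ is at most $-Le_i$. Summing over $i$,
\[
0\red\Bigl\{\sum_{i\in S}a_i-L\sum_{i\notin S}e_i\ :\ S\subseteq N\Bigr\}.
\]
Each nonzero summand of $d_S$ is either a threat controlled by a member of $S$ or affects only the payoff of a non-member. So, for large $L$, the element indexed by $S$ is at most $d_S$. Hence $g\red\{g+d_S:S\subseteq N\}\red P$.
\end{proof}

For nonempty $S$, define the penalty
\[
f_S^K=\sum_{i,j\in S,\ i\ne j}\tau_{ij}^K-K\sum_{i\notin S}e_i.
\]
It isolates $S$, in the sense that
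\begin{equation}\label{eq:filter}
v_S(f_S^K)=0\qquad\text{and}\qquad v_R(f_S^K)\le-K\quad\text{for every nonempty }R\ne S.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $S$ be nonempty.

\emph{(a)} Given $g$ and $P$, for all large $K$, every $i\in S$ gains and every $i\notin S$ loses from adding $g+f_S^K$ to $P$.

\emph{(b)} Suppose that $S\ne N$ or $v_N(g)\le v_N(P)$. If $g\red_i^SP$ for every $i\in S$, or for every $i\notin S$, then $g\red^SP$.

\emph{(c)} If concessions by $i$ turn $g$ into $h$, then $h\red_i^Sg$ if $i\in S$, and $g\red_i^Sh$ if $i\notin S$.
\end{lemma}

\begin{proof}
(a) Let $d=f_S^K-Ke_i$ if $i\in S$, and $d=f_S^K+\tau_{ij}^K$ for some $j\in S$ if $i\notin S$. Then $v_R(d)\le-K$ for every nonempty $R$, so $g+d\red P$ for large $K$, by Lemma \ref{lem:local}(b) and (c). In the first case a gift by $i$ turns $g+f_S^K$ into $g+d$. In the second, a commitment by $i$ turns $g+d$ into $g+f_S^K$. Apply (R1).

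(b) Let $d$ be the sum of the penalties provided by the hypothesis, and let $g'=g+d+f_S^K$ with $K$ large. Then $v_N(g')\le v_N(P)$, and $g'\red_iP$ for every $i$ on one side of $S$. By (a), applied to $g+d$, the players on the other side all gain or all lose from adding $g'$. So $g'\red P$ by (R2).

(c) The concessions turn $g+f_S^K$ into $h+f_S^K$. If $i\in S$, she loses from adding $h+f_S^K$ to $g$ by (R1), since $g+f_S^K\red g$, and she gains by (a). If $i\notin S$, she gains from adding $g+f_S^K$ to $h$ by (R1), since $h+f_S^K\red h$, and she loses by (a).
\end{proof}

We can now show that, as far as $S$ is concerned, a game is interchangeable with a vector that gives $S$ its claim.

\begin{lemma}\label{lem:claim}
If $S$ is nonempty and $x_S=v_S(g)$, then $x\red^Sg$ and $g\red^Sx$.
\end{lemma}

\begin{proof}
We first note that any player $i$ can \emph{withdraw} from $g$ without changing $v_S$. If there is another player on her side ($S$ or $N\setminus S$), she delegates her whole action to that player. Otherwise she commits to an optimal mixed action in the zero-sum game with payoff $u_S$ between $S$ and $N\setminus S$. Let $c$ be her lowest payoff in the resulting game. She gives the excess over $c$ to another member of $S$ if $i\in S$ and $|S|\ge2$, and burns it otherwise. These concessions produce a game $h$ with $v_S(h)=v_S(g)$ such that $i$ is a dummy in $h-ce_i$.

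When we consider player $i$, we may subtract $ce_i$ from $g$, $h$, and $x$, and so assume that $i$ is a dummy in $h$. By Lemma \ref{lem:local}(a) we may also assume that $x_i=0$; this is automatic if $S=\{i\}$.

\emph{Step 1: $x\red^Sg$.} We use upward induction on $|S|$. Fix $i\in S$, and let $h$ result from her withdrawal. We claim that $x\red_i^Sh$. If $S=\{i\}$, this follows from Lemma \ref{lem:local}(a), since $y\le h$ for some vector $y$ with $y_i=0$.

Otherwise let $R=S\setminus i$. Then $v_R(h)=v_S(h)=x_R$, so $x\red^Rh$ by the induction hypothesis. By \eqref{eq:filter} and Lemma \ref{lem:local}(b) and (c), $x+f_R^K\red h$ for large $K$. Let $d$ be the penalty $f_R^K$ without its summand $-Ke_i$. Then $i$ is a dummy in $d$, and $v_S(d)=0$. A gift by $i$ turns $x+d$ into $x+f_R^K$, so she gains from adding $x+d$ to $h$. She is a dummy in both games, so $x+d\red_ih$ by Lemma \ref{lem:neutral}. This proves the claim.

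By Lemma \ref{lem:signs}(c), $x\red_i^Sh\red_i^Sg$. Since $i\in S$ was arbitrary, Lemma \ref{lem:signs}(b) gives $x\red^Sg$.

\emph{Step 2: $g\red^Sx$.} We use downward induction on $|S|$. For $S=N$, Lemma \ref{lem:signs}(b) applies at once, as there is no $i\notin S$. Otherwise fix $i\notin S$, and let $h$ result from her withdrawal. Let $d$ be the penalty $f_S^K$ without its summand $-Ke_i$, and let $d'=d+\sum_{j\in S}\tau_{ij}^K$. For large $K$, we have $h+d'\red^Rx$ for every nonempty $R$:
\begin{itemize}
\item For $R=S\cup i$, we have $v_R(h)=x_R$, so $h\red^Rx$ by the induction hypothesis.
\item For $R=\{i\}$, we have $h\le y$ for some vector $y$ with $y_i=0=x_i$, and Lemma \ref{lem:local}(a) applies.
\item For $R=S$, we have $v_R(d')\le-K$. For every other $R$, we have $v_R(d')\le v_R(d)=v_{R\setminus i}(f_S^K)\le-K$. In both cases Lemma \ref{lem:local}(b) applies.
\end{itemize}
So $h+d'\red x$ by Lemma \ref{lem:local}(c). A commitment by $i$ turns $h+d'$ into $h+d$, so she loses from adding $h+d$ to $x$. She is a dummy in both games, so $h+d\red_ix$ by Lemma \ref{lem:neutral}. By Lemma \ref{lem:signs}(c), $g\red_i^Sh\red_i^Sx$. Since $i\notin S$ was arbitrary, Lemma \ref{lem:signs}(b) gives $g\red^Sx$.
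\end{proof}

Now suppose $v(P)=v(Q)$, and let $g\in Q$. For each nonempty $S$ there is a $g'\in P$ with $v_S(g)\le v_S(g')$, and Lemmas \ref{lem:claim} and \ref{lem:local}(a) give $g\red^Sg'\red P$. Hence $g\red P$ by Lemma \ref{lem:local}(c). Thus $Q\red P$, and likewise $P\red Q$, so that $\psi(P)=\psi(P\cup Q)=\psi(Q)$.

Every coalitional game $w$ is a maxmin game. Indeed, by \eqref{eq:filter},
\[
P_w=\{w(S)e_{\min S}+f_S^K:\emptyset\ne S\subseteq N\}
\]
has $v(P_w)=w$ for large $K$. So $\psi=\Phi\circ v$ for a unique value $\Phi$, which is efficient. If $w(S\cup i)=w(S)$ for all $S$, we can also realise $w$ by a problem in which $i$ is a dummy: keep only the alternatives with $i\notin S$, and delete their summands $-Ke_i$.

Let $w$, $w'$, and $i$ be as in the definition of strong monotonicity. Put $w''(S)=w(S)+w'(S\setminus i)-w(S\setminus i)$. By separability and the last observation, $\Phi_i(w'')=\Phi_i(w)$. Moreover $w''\le w'$, with equality on the coalitions that exclude $i$. In $P_{w''}$, raise $i$'s payoff in the alternative indexed by $S$ by $w'(S)-w''(S)$, for each $S\ni i$. For large $K$ the resulting problem has maxmin game $w'$, so $\Phi_i(w')\ge\Phi_i(w'')$ by monotonicity. This proves Theorem \ref{thm:reduction}. If $\psi$ is anonymous then so is $\Phi$, and Theorem \ref{thm:main} follows from Young's theorem. \qed

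\section{Strategic games and costly threats}

The maxmin game ignores what a threat costs the player who makes it. The best-known alternative is Harsanyi's. Let
\[
\delta_S(g)=\max_{p\in\Delta(A_S)}\ \min_{a\in A_{N\setminus S}}\bigl(u_S(p,a)-u_{N\setminus S}(p,a)\bigr).
\]
\emph{Harsanyi's value}, in the form given by Kohlberg and Neyman (2021), is
\begin{equation}\label{eq:harsanyi}
\phi_i(g)=\frac1n\sum_{S\ni i}\binom{n-1}{|S|-1}^{-1}\delta_S(g).
\end{equation}
For $n=2$ it is the variable-threat solution of Nash (1953) and the coco value of Kalai and Kalai (2013).

\begin{example}[A costly threat]
Player 2 chooses between $(0,0)$ and $(-2,-c)$, where $c\ge0$. The maxmin game does not depend on $c$, and its Shapley value is $(-1,1)$. Harsanyi's value is $(-1,1)$ if $c=0$ and $(0,0)$ if $c\ge2$. The same holds if dummies are added. By Theorem \ref{thm:reduction}, therefore, no efficient, separable, and monotonic solution on problems agrees with Harsanyi's value on single games.
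\end{example}

In this section there is no collective decision, and a solution is a map $\phi$ from games to $\R^n$. A \emph{mutual loss} for $i$ lowers her payoff and that of one other player by the same nonnegative amount, which may depend on the action profile.

\begin{axprime}[Efficiency]
$\phi_N(g)=v_N(g)$ for every game $g$.
\end{axprime}

\begin{axprime}[Anonymity]
$\phi(\rho(g))=\rho(\phi(g))$ for every game $g$ and permutation $\rho$.
\end{axprime}

\begin{axprime}[Dummy property]
$\phi_i(g)=0$ whenever $i$ is a dummy in $g$.
\end{axprime}

\begin{axprime}[Additivity]
$\phi(g+h)=\phi(g)+\phi(h)$ for all games $g$ and $h$.
\end{axprime}

\begin{axprime}[Monotonicity]
If a concession by $i$, or a mutual loss for $i$, turns $g$ into $h$, then $\phi_i(h)\le\phi_i(g)$.
\end{axprime}

The new requirement says that a player cannot profit from destroying another's money if she must destroy as much of her own. The Shapley value of the maxmin game satisfies all the other requirements.

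\begin{theorem}\label{thm:threats}
Harsanyi's value is the unique solution on games that satisfies efficiency, anonymity, the dummy property, additivity, and monotonicity.
\end{theorem}

\subsection{Proof that the solution satisfies the axioms}

By the minimax theorem, $\delta_{N\setminus S}=-\delta_S$. Hence \eqref{eq:harsanyi} is the Shapley value of the coalitional game $S\mapsto(\delta_S+\delta_N)/2$. The first four axioms follow, because $\delta_S$ is additive and does not change when a dummy joins $S$. As in Section \ref{sec:existence}, a concession by $i$ weakly lowers $\delta_S$ for each $S\ni i$. A mutual loss for $i$ weakly lowers $u_S-u_{N\setminus S}$ for each $S\ni i$. This gives monotonicity.

\subsection{Proof that no other solution satisfies the axioms}

Let $\phi$ satisfy the axioms. By efficiency, the dummy property, and additivity, $\phi(x)=x$ for every vector $x$. Let
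\[
C_i=\Bigl\{z\in\R^n:z_i\ge\sum_{l\ne i}|z_l|\Bigr\}.
\]
If $g$ and $g'$ have the same action sets and $u-u'$ takes values in $C_i$, then mutual losses and a gift turn $g$ into $g'$, so $\phi_i(g')\le\phi_i(g)$. Comparing $g'$ with $g\pm n\|u-u'\|_\infty e_i$, we obtain, for any two games with the same action sets,
\begin{equation}\label{eq:lipschitz}
|\phi_i(g)-\phi_i(g')|\le n\|u-u'\|_\infty.
\end{equation}

Let $\Lambda=\{-1,1\}^n$ and $\Lambda_m=\{\lambda\in\Lambda:\lambda_m=1\}$. A \emph{menu} of player $m$ is a game in which $m$ chooses a payoff vector from a nonempty finite set $X\subset\R^n$ and the others have single actions. Let $s_X(\lambda)=\max_{x\in X}\lambda\cdot x$.

\begin{lemma}\label{lem:menu}
If $X$ is a menu of $m$, then $\phi(X)$ depends only on $m$ and $(s_X(\lambda))_{\lambda\in\Lambda_m}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a representation.} Fix $m$, and let $\Sigma=\{\lambda\in\R^n:\|\lambda\|_\infty=1\}$. By \eqref{eq:lipschitz} and duplication of actions, $\phi_i$ is $n$-Lipschitz on the menus of $m$ in the Hausdorff distance of the sup norm. The $r$-fold sum $X+\dots+X$ lies within a distance of $r\,\mathrm{conv}X$ that is bounded in $r$. Using additivity and letting $r\to\infty$, we get
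\[
|\phi_i(X)-\phi_i(Y)|\le n\max_\Sigma|s_X-s_Y|.
\]
So $s_X-s_Y\mapsto\phi_i(X)-\phi_i(Y)$ is well defined, additive, and bounded, and hence linear. Its domain is a vector lattice that contains the constants and separates points, and so is dense in $C(\Sigma)$. By the Riesz theorem, $\phi_i(X)=\int s_X\,d\mu_i$ for a finite signed measure $\mu_i$ on $\Sigma$.

\emph{Step 2: signs.} For $z\in C_i$ we have $\phi_i((X+z)\cup Y)\ge\phi_i(X\cup Y)$. By density,
\[
\int\bigl[(f+\lambda\cdot z)^+-f^+\bigr]\,d\mu_i\ge0\qquad\text{for every }f\in C(\Sigma).
\]
Take $f=p-(\lambda\cdot z)^+$, where $p$ is continuous and $0\le p\le|\lambda\cdot z|$. The integrand is then $p\,\mathrm{sgn}(\lambda\cdot z)$. So $\mu_i$ is nonnegative where $\lambda\cdot z>0$ and nonpositive where $\lambda\cdot z<0$. If $|\lambda_i|<1$, then $|\lambda_l|=1$ for some $l$, and $z=e_i\pm e_l$ give opposite signs near $\lambda$. Hence $\mu_i$ is concentrated on $\{|\lambda_i|=1\}$, and taking $z=e_i$ shows that it has the sign of $\lambda_i$.

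A commitment by $m$ turns $X\cup Y$ into $Y$, so $\int f^+d\mu_m\ge0$ for every $f$. Thus $\mu_m\ge0$, and $\mu_m$ is concentrated on $\{\lambda_m=1\}$.

\emph{Step 3: supports.} Let $m\in T\subseteq N$, and let $p$ be a continuous, positively homogeneous function of $(\lambda_i)_{i\in T}$. It can be approximated uniformly on $\Sigma$ by differences $s_X-s_Y$ for menus in which the players outside $T$ are dummies. So, by efficiency and the dummy property,
\begin{equation}\label{eq:test}
\sum_{i\in T}\int p\,d\mu_i=p(\one).
\end{equation}
Fix $l\ne m$ and $\epsilon=\pm1$. Taking $T=\{m,l\}$ and $p=(\epsilon\lambda_l-\lambda_m)^+$ gives $\int_{\{\lambda_l=\epsilon\}}(1-\lambda_m)\,d\mu_l=0$. Hence all the measures are concentrated on the face $\{\lambda_m=1\}$. Any continuous function of $(\lambda_i)_{i\in T}$ on this face has a continuous homogeneous extension, so \eqref{eq:test} applies to it.

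Taking $T=\{m,l\}$ and $p=1-\lambda_l^2$ now shows that $\mu_m$ is concentrated on $\{|\lambda_l|=1\}$. For $j\ne m,l$, taking $T=\{m,l,j\}$ and $p=(1-\lambda_l^2)\lambda_j$ shows the same for $\mu_j$. Thus every $\mu_i$ is concentrated on $\Lambda_m$.
\end{proof}

A \emph{scalar game} $U$ is defined like a game, but has a single real payoff function. Sums, commitments, and delegations are defined as before. For $S\subseteq N$, let $\lambda^S\in\Lambda$ have $\lambda_i^S=1$ exactly when $i\in S$. The next lemma splits $\phi$ into one term for each way of dividing the players into two sides.

\begin{lemma}\label{lem:split}
There are additive maps $F^S$ from scalar games to $\R^n$, one for each $S\subseteq N$, with $F^{N\setminus S}(-U)=F^S(U)$ and the following properties.

\emph{(a)} $\phi(g)=\sum_{S\ni k}F^S(u_S-u_{N\setminus S})$ for every game $g$ and player $k$.

\emph{(b)} $\lambda_i^SF_i^S(U)$ is nondecreasing in the payoffs of $U$, and $F_i^S(U)$ weakly falls under a commitment or a delegation by $i$.

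\emph{(c)} $\sum_iF_i^N(U)=\max U$, and $\sum_iF_i^S(U)=0$ if $\emptyset\ne S\ne N$.
\end{lemma}

\begin{proof}
\emph{Step 1: an announcement game.} For $\sigma\in\Lambda$, let
\[
\pi_i(\sigma)=\sum_{l\ne i}(e_i-\sigma_i\sigma_le_l),
\]
and note that $\sigma\cdot\pi_i(\sigma)=0$. Given a positive integer $L$ and $t\in[-2L,2L]^n$, consider the menu in which $m$ \emph{announces} some $\sigma\in\Lambda_m$ and the payoff vector is $2n^2L\sigma+\sum_it_i\pi_i(\sigma)$. For $\lambda\in\Lambda_m$, the inner product of this vector with $\lambda$ equals $2n^3L$ if $\sigma=\lambda$, and is at most $2n^3L-4nL$ otherwise.

Let $\Gamma(L,t)$ be the sum of two copies of this menu for every $m$. By Lemma \ref{lem:menu} and additivity, $\gamma_L=\phi(\Gamma(L,t))$ does not depend on $t$. A profile $\omega$ of $\Gamma(L,t)$ consists of $2n$ announcements. For $\lambda\in\Lambda$, let $\omega^\lambda=\omega^{-\lambda}$ be the profile in which each $m$ announces $\lambda_m\lambda$ twice. The total payoff is largest at $\omega^{\one}$, by a margin of at least $4nL$.

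A \emph{supplement} $D$ consists of finite action sets $B_1,\dots,B_n$ and a payoff vector $D(\omega,b)$ for each $\omega$ and each $b\in\prod_iB_i$. In the game $\Gamma(L,t)\oplus D$, each $i$ chooses her announcements and $b_i$, and $D$ is added to the payoffs. Fix a free ultrafilter on the positive integers, and let $\chi(D)$ be the limit along it of
\[
\frac1{(2L)^n}\int_{[-L,L]^n}\bigl[\phi(\Gamma(L,t)\oplus D)-\gamma_L\bigr]\,dt.
\]
By \eqref{eq:lipschitz}, the integrand is continuous and bounded by $n\|D\|_\infty$, so the limit exists. The map $\chi$ inherits the monotonicity of $\phi$, and efficiency gives
\begin{equation}\label{eq:chi}
\chi_N(D)=\max_bD_N(\omega^{\one},b).
\end{equation}
Let $\Pi_i(\omega)$ be the sum of $\pi_i(\sigma)$ over the $2n$ announcements $\sigma$ in $\omega$. Adding $r\Pi_i$ to the payoffs of $D$ shifts $t_i$ by $r$, which changes the average above by $O(1/L)$. Hence
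\begin{equation}\label{eq:shift}
\chi(D+r\Pi_i)=\chi(D)\qquad\text{for every }r\in\R.
\end{equation}

\emph{Step 2: only consistent announcements matter.} Call supplements $D$ and $D'$ with the same action sets \emph{equivalent} if $\lambda\cdot D(\omega^\lambda,b)=\lambda\cdot D'(\omega^\lambda,b)$ for all $\lambda\in\Lambda$ and all $b$. We claim that then $\chi(D)=\chi(D')$. By \eqref{eq:shift} and monotonicity, it is enough to show, for each $i$, that $r\Pi_i\pm(D-D')$ takes values in $C_i$ for large $r$.

If $\omega$ is not of the form $\omega^\lambda$, there is an $l\ne i$ such that $\sigma_i\sigma_l$ differs between two announcements in $\omega$. Then $\Pi_i(\omega)$ lies in the interior of $C_i$, which suffices. If $\omega=\omega^\lambda$, then $\Pi_i(\omega)=2n\pi_i(\lambda)$, and the vector $y=r\Pi_i\pm(D-D')$ satisfies $\lambda\cdot y=0$. For large $r$, each $y_l$ with $l\ne i$ has the sign of $-\lambda_i\lambda_l$. So $y_i=-\sum_{l\ne i}\lambda_i\lambda_ly_l=\sum_{l\ne i}|y_l|$, and $y\in C_i$.

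\emph{Step 3: additivity.} Define the sum of two supplements by multiplying their action sets and adding their payoffs. Any supplement is equivalent to one that depends on $\omega$ only through the players' first announcements, since these determine $\omega^\lambda$. The same is true of the second announcements. Choose such versions of $D$ and $D'$, using the first announcements for $D$ and the second for $D'$. Then $\Gamma(L,t)\oplus(D+D')$ is the sum of two independent games, and additivity of $\phi$ gives $\chi(D+D')=\chi(D)+\chi(D')$.

\emph{Step 4: the maps $F^S$.} Given $S$ and $U$, let $\lambda=\lambda^S$. Let $D^{S,U}$ have the action sets of $U$, and pay $U(b)\lambda/n$ at $\omega^\lambda$ and zero at every other $\omega$. Put $F^S(U)=\chi(D^{S,U})$. Then $F^S$ is additive and $F^{N\setminus S}(-U)=F^S(U)$. Part (c) follows from \eqref{eq:chi}. Part (b) follows from the monotonicity of $\chi$, because replacing $\lambda/n$ by $\lambda_ie_i$ gives an equivalent supplement.

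For (a), consider the sum over $S\ni k$ of the supplements $D^{S,u_S-u_{N\setminus S}}$. It gives player $i$ one copy of $A_i$ for each $S$. But her own first announcement is consistent with only one $S\ni k$, and only that copy can affect payoffs. So, up to duplicate actions, we obtain the same games from the supplement with action sets $A_i$ that pays $(\lambda\cdot u(a))\lambda/n$ at each $\omega^\lambda$ and zero elsewhere. This is equivalent to the supplement $D$ that pays $u(a)$ at every $\omega$. For that supplement $\Gamma(L,t)\oplus D=\Gamma(L,t)+g$, so $\chi(D)=\phi(g)$.
\end{proof}

Let $\val_S(U)$ be the value of $U$ when $S$ maximises and $N\setminus S$ minimises, each side correlating its actions. Given a player $k$, let $U^k$ be the scalar game in which $k$ has one further action, which yields $0$ whatever the others do. A real number is regarded as a scalar game without decisions.

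\begin{lemma}\label{lem:outside}
Let $k\in S$, and let $U$ be a scalar game.

\emph{(a)} $\lambda_i^SF_i^S(U^k)\ge\max\{0,\lambda_i^SF_i^S(U)\}$ for every $i$.

\emph{(b)} If $j\notin S$ has a single action in $U$, then $F_j^S(U^k)=-F_j^{S\cup j}(U^k)$.

\emph{(c)} If $\val_S(U)\le0$, then $F^S(U^k)=0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:dominated}
F^S(U^k)=0\qquad\text{if }U\le0.
\end{equation}
Fix $i$ and $K>0$. For $|r|\le K$, Lemma \ref{lem:menu} shows that $\phi$ vanishes at the menu $\{0,-Ke_k+re_i\}$ of $k$. By Lemma \ref{lem:split}(a),
\[
\sum_{R\ni k}F_i^R\bigl((-K+\lambda_i^Rr)^k\bigr)=0.
\]
Each term is nondecreasing in $r$ by Lemma \ref{lem:split}(b), so each is constant. The term for $S$ vanishes at $r=\lambda_i^SK$. Setting $r=0$ gives $F^S((-K)^k)=0$. If $U\le0$, then $(-K)^k\le U^k\le0$ for large $K$, and \eqref{eq:dominated} follows from Lemma \ref{lem:split}(b).

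(a) For large $K$, after duplicating actions, both $(-K)^k$ and the sum $U+(-K)^k$ are at most $U^k$. Apply Lemma \ref{lem:split}(b), additivity, and \eqref{eq:dominated}.

(b) Let $g$ be the game with the action sets of $U^k$ that pays the vector $0$ if $k$ takes her further action, and otherwise pays
\[
U(b)e_k+K\sum_{l\ne j,k}(\lambda_l^Se_l-e_k).
\]
Then $j$ is a dummy in $g$. For $R=S$ and $R=S\cup j$, the scalar game $u_R-u_{N\setminus R}$ is $U^k$. For every other $R\ni k$ it is $V^k$, where $V\le U-2K\le0$ for large $K$. By Lemma \ref{lem:split}(a) and \eqref{eq:dominated}, $0=\phi_j(g)=F_j^S(U^k)+F_j^{S\cup j}(U^k)$.

(c) We use downward induction on $|S|$. The case $S=N$ is \eqref{eq:dominated}. Otherwise fix $j\notin S$. Let her delegate her action in $U$ to another player outside $S$ if there is one, and commit to an optimal mixed action if there is not. In the resulting game $V$ she has a single action, and $\val_{S\cup j}(V)=\val_S(V)=\val_S(U)\le0$. Therefore
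\[
0\ge F_j^S(U^k)\ge F_j^S(V^k)=-F_j^{S\cup j}(V^k)=0,
\]
by (a), Lemma \ref{lem:split}(b), (b), and the induction hypothesis in turn. So the coordinates of $F^S(U^k)$ outside $S$ vanish. Those in $S$ are nonnegative by (a) and sum to zero by Lemma \ref{lem:split}(c).
\end{proof}

Let $S$ be nonempty and $\val_S(U)=0$. By Lemma \ref{lem:outside}(a) and (c), $\lambda_i^SF_i^S(U)\le0$ for every $i$. If $S\ne N$, the same statement for $N\setminus S$ and $-U$ gives the reverse inequalities. If $S=N$, the coordinates sum to zero by Lemma \ref{lem:split}(c). In either case $F^S(U)=0$. On constants, each $F_i^S$ is additive and monotone, hence linear. Writing $w^S=F^S(1)$, we conclude that $F^S(U)=\val_S(U)\,w^S$ for every $U$. Lemma \ref{lem:split}(a) with $k=i$ becomes
\[
\phi_i(g)=\sum_{S\ni i}w_i^S\,\delta_S(g).
\]

It remains to find the weights. The functions $(\delta_S)_{S\ni i}$ are linearly independent: perturbing the vectors in $i$'s menu $\Lambda_i$ varies them one at a time. So anonymity implies that $w_i^S=\alpha_{|S|}$ for $i\in S$, for some $\alpha_1,\dots,\alpha_n$. Lemma \ref{lem:outside}(b) with $U=1$ gives $w_j^S=-\alpha_{|S|+1}$ for $j\notin S$. Lemma \ref{lem:split}(c) then gives $n\alpha_n=1$ and $s\alpha_s=(n-s)\alpha_{s+1}$ for $1\le s<n$. Hence $\alpha_s=\frac1n\binom{n-1}{s-1}^{-1}$, which is \eqref{eq:harsanyi}. \qed

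\appendix
\section{Green's model without additivity}

The proof of Theorem \ref{thm:main} uses threats, so it does not apply to a solution defined only on Green's problems. Here we treat that domain directly. A \emph{bargaining set} is the convex comprehensive hull $\ch(X)$ of a nonempty finite set $X\subset\R^n$. Its \emph{stand-alone game} is $v_S(B)=\max_{x\in B}x_S$. Efficiency and anonymity have their usual meaning. Separability requires that $\psi_i(B+\ch(X))=\psi_i(B)$ whenever $x_i=0$ for all $x\in X$. Monotonicity is that of Curello and Jindani (2025): $\psi_i(\ch(B\cup z))\ge\psi_i(B)$ whenever some $y\in B$ has $y_i\le z_i$ and $y_j=z_j$ for all $j\ne i$.

\begin{theorem}\label{thm:green}
The Shapley value of the stand-alone game is the unique solution on bargaining sets that satisfies efficiency, anonymity, separability, and monotonicity.
\end{theorem}

Curello and Jindani allow all nonempty, closed, convex, comprehensive sets that are bounded above. The support function of such a set is continuous on the unit simplex, so by Dini's theorem the set is a Hausdorff limit of bargaining sets in our sense. Theorem \ref{thm:green} thus extends to their domain for any continuous solution. Since additivity and their dummy property imply separability, it implies their theorem 1.

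\begin{proof}
The axioms are verified as in Section \ref{sec:existence}. Conversely, let $\psi$ satisfy them. Let $x^T$ be $x$ with its coordinates outside $T$ set to zero, and let $B_T=\ch(\{x^T:x\in X\})$ for $B=\ch(X)$. Then $(B_T)_R=B_{R\cap T}$ and $(B+C)_T=B_T+C_T$.

\emph{Step 1: $\psi$ depends only on $v$.} We prove the following statement $(H_k)$ by downward induction on $k$: if $v(B)=v(C)$, and $B_T=C_T$ whenever $|T|\le k$, then $\psi(B)=\psi(C)$. The statement $(H_n)$ is trivial, and $(H_0)$ is what we want.

Assume $(H_k)$, and let $B$ and $C$ satisfy the hypotheses of $(H_{k-1})$. Comparing both with $\ch(B\cup C)$, we may assume that $B\subseteq C$. For each $T$ with $|T|=k$ and each generator $x$ of $C$, let $z=x^T-K\sum_{j\notin T}e_j$. If $R\not\supseteq T$, then $x^{R\cap T}\in C_{R\cap T}=B_{R\cap T}$, so some $y\in B$ is at least $x$ on $R\cap T$. Hence, for large $K$, we have $z\in C$, and $z^R\in B_R$ for every $R\not\supseteq T$. Adding all the points $z$ to $B$ produces a set with the same solution as $C$, by $(H_k)$. So it is enough to show that $\psi(D')=\psi(D)$ when $B\subseteq D\subseteq C$ and $D'=\ch(D\cup z)$.

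We have $D'_R=D_R$ for every $R\not\supseteq T$. For $i\in T$, taking $R=N\setminus i$ shows that monotonicity applies, so $\psi_i(D')\ge\psi_i(D)$. Next, $D+D'_T$ and $D'+D_T$ satisfy the hypotheses of $(H_k)$: for $R=T$ this is because addition is commutative, and for every other $R$ with $|R|\le k$ the summands agree term by term. By $(H_k)$ and separability, $\psi_j(D')=\psi_j(D)$ for $j\notin T$. Efficiency now gives $\psi(D')=\psi(D)$.

\emph{Step 2: $\psi$ is the Shapley value.} We follow an argument of Young (1985). For nonempty $T$, let $w_T(S)$ equal 1 if $S$ meets $T$ and 0 otherwise. These games form a basis, and $w_T$ is the stand-alone game of $\ch(\{e_j:j\in T\})$. Write $v(B)=\sum_T\alpha_Tw_T$, and fix numbers $\beta_1,\dots,\beta_n$ with $\alpha_T\le\beta_{|T|}$ for all $T$. Call $T$ \emph{deficient} if the inequality is strict. We use induction on the number of deficient sets.

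If $i$ lies outside a deficient set $T$, add $\ch(\{(\beta_{|T|}-\alpha_T)e_j:j\in T\})$ to $B$. This lowers the number of deficient sets, and changes neither $\psi_i$ nor $i$'s Shapley value. So the two are equal by the induction hypothesis. The remaining players belong to every deficient set, and so are symmetric in $v(B)$. By Step 1 and anonymity they receive equal payoffs, and by efficiency these are their Shapley values.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Chambers, C. P., and J. R. Green (2005). Additive rules for the quasi-linear bargaining problem. Working paper.
\item Chun, Y. (1989). A new axiomatization of the Shapley value. \emph{Games and Economic Behavior} 1, 119--130.
\item Curello, G., and S. Jindani (2025). Social choice with transfers. arXiv preprint.
\item Curello, G., and S. Jindani (2026). Coalitional bargaining with transfers. arXiv:2608.09232.
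\item Dubey, P. (2024). Game representations and extensions of the Shapley value. arXiv:2401.09845.
\item Green, J. R. (1983). A theory of bargaining with monetary transfers. Discussion paper, Harvard University.
\item Harsanyi, J. C. (1963). A simplified bargaining model for the $n$-person cooperative game. \emph{International Economic Review} 4, 194--220.
\item Kalai, A., and E. Kalai (2013). Cooperation in strategic games revisited. \emph{Quarterly Journal of Economics} 128, 917--966.
\item Kohlberg, E., and A. Neyman (2021). Cooperative strategic games. \emph{Theoretical Economics} 16, 825--851.
\item Moulin, H. (1992). An application of the Shapley value to fair division with money. \emph{Econometrica} 60, 1331--1349.
\item Nash, J. (1953). Two-person cooperative games. \emph{Econometrica} 21, 128--140.
\item Rachmilevitch, S. (2019). On the difficulty of extending the coco value to games with more than two players. \emph{Operations Research Letters} 47, 363--365.
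\item Selten, R. (1964). Valuation of $n$-person games. In \emph{Advances in Game Theory}, 577--626. Princeton University Press.
\item Shapley, L. S. (1951). Notes on the $n$-person game II: The value of an $n$-person game. RAND memorandum RM-670.
\item von Neumann, J., and O. Morgenstern (1944). \emph{Theory of Games and Economic Behavior}. Princeton University Press.
\item Young, H. P. (1985). Monotonic solutions of cooperative games. \emph{International Journal of Game Theory} 14, 65--72.
\end{list}

\end{document}
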